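\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\Ni}{\mathbb{N}}
\newcommand{\Ri}{\mathbb{R}}
\newcommand{\Ci}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\IIm}{Im}

\title{\bf A conserved integral for one-parameter Koopman groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ter Elst and Lema\'nczyk showed that a unitary $C_0$-group on $L_2(X)$ is a
Koopman group precisely when it leaves $L_\infty(X)$ invariant and its
generator obeys the Leibniz rule on bounded functions.
We give a short proof, by checking that $\int_X \exp(-|f^2-f|^2) \, d\mu$
is constant along the orbits of the group.
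No operator bound on $L_\infty(X)$ is needed.
\end{abstract}

\noindent
AMS Subject Classification: 37A10, 47D03.

\smallskip
\noindent
Keywords: Koopman group, derivation, indicator function, renormalization.

\section{Introduction} \label{S1}

An a.e.\ invertible measure-preserving transformation $T$ of a standard Borel
probability space $(X,\cb,\mu)$ acts on the complex space $L_2(X)$ through its
Koopman operator $f \mapsto f \circ T$.
By a theorem of von Neumann, the unitary operators obtained in this way are
those which permute the indicator functions.
For a one-parameter group one would rather have a criterion in terms of the
generator.

By an {\bf algebra} we mean a linear space of functions that is closed under
products. It need not contain the constants or be closed under conjugation.
An operator $A$ is a {\bf derivation} on an algebra $\cd \subset D(A)$ when
$A(fg) = (Af) \, g + f \, Ag$ holds for $f,g \in \cd$.
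The purpose of this note is to give a simpler proof of the following criterion
of ter Elst and Lema\'nczyk.

\begin{thm}[\cite{EL} Theorem~1.1] \label{tmain}
For a unitary $C_0$-group $U$ with generator $A$ on $L_2(X)$, where
$(X,\cb,\mu)$ is a standard Borel probability space, the next two conditions
are equivalent.
\begin{itemize}
\item[\rm (i)]
Each $U_t$ is of the form $U_t f = f \circ T_t$, $f \in L_2(X)$, with
$T_t \colon X \to X$ measurable, measure preserving and a.e.\ invertible.
\item[\rm (ii)]
Each $U_t$ maps $L_\infty(X)$ into itself, and $D(A) \cap L_\infty(X)$ is an
algebra on which $A$ is a derivation.
\end{itemize}
\end{thm}

The substance of the theorem is the implication (ii)$\Rightarrow$(i).
We know of two proofs, the original one and a shorter one by Edeko, Gerlach and
K\"uhner, \cite{EGK} Corollary~2.6. They follow the same plan.
First one establishes
\begin{equation} \label{ebound}
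\sup_{|t| \leq 1} \|U_t\|_{\infty \to \infty} < \infty ,
\end{equation}
by combining the closed graph theorem and the uniform boundedness principle
with a measure argument (\cite{EL} Theorem~2.5) or a category argument
(\cite{EGK} Lemma~2.5).
This bound makes it possible to differentiate the product $(U_t f)(U_t g)$ as
an $L_2$-valued function when $f,g \in D(A) \cap L_\infty(X)$.
A uniqueness argument for the Cauchy problem then identifies the product with
$U_t(fg)$. This identity is extended to $L_\infty(X)$, one variable at a time,
and at the end one passes from multiplicative operators to point maps.

We prove neither (\ref{ebound}) nor multiplicativity on the way to (i).
Instead we consider the single functional
\begin{equation} \label{eE}
E(f) = \int_X e^{-|f^2-f|^2} \, d\mu , \qquad f \in L_2(X) .
\end{equation}
It takes the value $1$ exactly at the indicator functions, so it is enough to
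show that $U$ conserves it.
The exponential makes $E$ differentiable on all of $L_2(X)$.
Its derivative along an orbit can therefore be computed at one fixed time,
without control of the supremum norm at nearby times.
The Leibniz rule turns this derivative into a series of multiples of terms
$\RRe (Ag,g)$, and these vanish because $U$ is unitary.

Some ingredients are not new.
The density of $D(A) \cap L_\infty(X)$ is obtained by averaging orbits, as in
\cite{EL} Lemma~2.3, over an interval supplied by the opening step of the proof
of \cite{EGK} Lemma~2.5.
Like both papers, we quote the classical realization of set maps by point maps.
Composing a solution with a nonlinear function of bounded derivative is the
renormalization device of DiPerna and Lions \cite{DL} for transport equations.
For compactly supported, square-integrable, divergence-free vector fields on
$\Ri^d$, Gusev, Korobkov, Panov and Zamana \cite{GKPZ}, extending work of Panov,
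show that renormalization is equivalent to essential skew-adjointness.
What we add is the functional (\ref{eE}) and the computation in
Proposition~\ref{pkey}.

That computation uses unitarity, so it does not replace the earlier arguments
for the non-unitary variants of Theorem~\ref{tmain} in \cite{EL} and \cite{EGK}.
On the other hand, it does not use the invariance of $L_\infty(X)$, and this
gives a second criterion with little extra effort.

\begin{thm} \label{tcore}
Let $X$, $U$ and $A$ be as in Theorem~{\rm \ref{tmain}}.
If $A$ is a derivation on an algebra $\cd \subset D(A) \cap L_\infty(X)$ which
is a core for $A$, then Condition~{\rm (i)} holds.
\end{thm}

Gallavotti and Pulvirenti proved this under the further assumptions that $\cd$
contains $\one$ and is closed under conjugation, and that $A$ commutes with
conjugation on $\cd$. See \cite{GP} Theorem~4, as quoted in \cite{EL}
Theorem~1.2.

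Section~\ref{S2} contains the whole proof of Theorem~\ref{tmain}.
Theorem~\ref{tcore} is derived in Section~\ref{S3}.

\section{The conserved integral} \label{S2}

From now on $X$, $U$ and $A$ are as in Theorem~\ref{tmain}.
We write $L_p$ for $L_p(X)$ and $(f,g) = \int_X f \, \overline g \, d\mu$.
Two elementary properties of generators will be used, see \cite{EN}
Lemma~II.1.3.
If $f \in L_2$, then $\int_a^b U_t f \, dt \in D(A)$.
If $f \in D(A)$, then the orbit $t \mapsto U_t f$ stays in $D(A)$ and is
differentiable in $L_2$, with derivative $A U_t f = U_t A f$.
Differentiating the constant function $t \mapsto \|U_t g\|_2^2$ gives
\begin{equation} \label{eskew}
\RRe (Ag,g) = 0 \qquad \mbox{for all } g \in D(A) .
\end{equation}

\begin{lemma} \label{ldense}
If $U$ leaves $L_\infty$ invariant, then $D(A) \cap L_\infty$ is invariant
under $U$ and dense in $L_2$.
\end{lemma}
\begin{proof}
The invariance is clear. For the density it suffices to approximate a given
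$f \in L_\infty$.
The sets $K_n = \{ g \in L_2 : |g| \leq n \mbox{ a.e.} \}$ are closed and convex
in $L_2$.
The closed sets $\{ t : U_t f \in K_n \}$, $n \in \Ni$, cover $\Ri$, so by
Baire's theorem one of them contains an interval $[a,a+\delta]$ with
$\delta > 0$.
For $0 < \varepsilon \leq \delta$ the averages
$\frac{1}{\varepsilon} \int_a^{a+\varepsilon} U_t f \, dt$ then lie in
$D(A) \cap K_n$, and they tend to $U_a f$ as $\varepsilon \downarrow 0$.
Now apply $U_{-a}$.
\end{proof}

The next lemma is calculus and does not involve the group.

\begin{lemma} \label{ldiff}
The functional $E$ is Fr\'echet differentiable on $L_2$, viewed as a real
Hilbert space. For $u,h \in L_2$ and $w = u^2 - u$ one has
\[
E'(u) h = -2 \RRe \int_X e^{-|w|^2} \, \overline w \, (2u-1) \, h \, d\mu .
\]
\end{lemma}
\begin{proof}
Consider $\varphi(z) = e^{-|z^2-z|^2}$ on $\Ci = \Ri^2$.
Each partial derivative of $\varphi$ is a polynomial in $\RRe z$ and $\IIm z$
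times $\varphi$, and $\varphi(z) \leq e^{-|z|^2}$ for $|z| \geq 2$.
So the real differentials $\varphi'$ and $\varphi''$ are bounded, say by $c$.
Hence $h \mapsto \int_X \varphi'(u) h \, d\mu$ is a bounded real-linear
functional on $L_2$, and Taylor's formula gives
\[
\Big| E(u+h) - E(u) - \int_X \varphi'(u) h \, d\mu \Big| \leq c \, \|h\|_2^2 .
\]
Finally,
$\varphi'(z) \zeta
= -2 \varphi(z) \RRe \big( \overline{(z^2-z)} \, (2z-1) \, \zeta \big)$.
\end{proof}

Here is the only place where the Leibniz rule is used as a hypothesis.

\begin{prop} \label{pkey}
If $A$ is a derivation on an algebra $\cd \subset D(A) \cap L_\infty$, then
$E'(u) Au = 0$ for all $u \in \cd$.
\end{prop}
\begin{proof}
Put $w = u^2 - u \in \cd$.
Then $Aw = (2u-1) \, Au$ and $A(w^n) = n \, w^{n-1} Aw$ for all $n \geq 1$.
Since $w$ is bounded and $\overline w \, Aw \in L_1$, we may expand the
exponential and integrate term by term:
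\[
E'(u) Au
= -2 \RRe \int_X e^{-|w|^2} \, \overline w \, Aw \, d\mu
= 2 \sum_{n=1}^\infty \frac{(-1)^n}{n!} \RRe \big( A(w^n), w^n \big) .
\]
Every term is zero by (\ref{eskew}).
\end{proof}

To produce the maps $T_t$ we use von Neumann's theorem \cite{vN} in the
following form, see also \cite{Kec} Theorem~15.10.
The {\bf measure algebra} is the Boolean algebra $\cb$ modulo null sets.
{\em For every measure-preserving automorphism $\Phi$ of the measure algebra of
a standard Borel probability space $(X,\cb,\mu)$ there is a measurable,
measure-preserving, a.e.\ invertible $T \colon X \to X$ with
$\Phi B = T^{-1} B$ modulo null sets for all $B \in \cb$.}

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}}]
Write $\cd = D(A) \cap L_\infty$.

`(ii)$\Rightarrow$(i)'.
If $f \in \cd$, then $U_t f \in \cd$, so the chain rule and
Proposition~\ref{pkey} give
\[
\frac{d}{dt} E(U_t f) = E'(U_t f) \, A U_t f = 0
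\]
for all $t \in \Ri$. Thus $E(U_t f) = E(f)$.
This extends to all $f \in L_2$, because $E$ is continuous and $\cd$ is dense.
Since $E(f) = 1$ if and only if $f^2 = f$ a.e., each $U_t$ permutes the
indicator functions.

Fix $t$ and define a bijection $\Phi$ of the measure algebra by
$U_t \one_B = \one_{\Phi B}$.
Unitarity gives $\mu(\Phi B \cap \Phi C) = \mu(B \cap C)$ for all $B,C$.
Hence $\Phi$ preserves the measure, and $B \subset C$ if and only if
$\Phi B \subset \Phi C$, modulo null sets.
So $\Phi$ is an automorphism.
Let $T_t$ be the map given by von Neumann's theorem.
The linear isometries $U_t$ and $f \mapsto f \circ T_t$ agree on indicator
functions, and therefore on $L_2$.

`(i)$\Rightarrow$(ii)'.
Composition with $T_t$ preserves $L_\infty$.
Let $f,g \in \cd$ and put $k = (Af) \, g + f \, Ag \in L_2$.
Multiplication is a bounded bilinear map from $L_2 \times L_2$ into $L_1$.
So $t \mapsto U_t(fg) = (U_t f)(U_t g)$ is differentiable in $L_1$, with
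derivative
\[
(U_t Af)(U_t g) + (U_t f)(U_t Ag) = k \circ T_t = U_t k .
\]
Consequently $U_t(fg) - fg = \int_0^t U_s k \, ds$.
The integrand is continuous in $L_2$, so dividing by $t$ and letting $t \to 0$
shows that $fg \in D(A)$ and $A(fg) = k$.
\end{proof}

\section{Cores} \label{S3}

In the proof of (ii)$\Rightarrow$(i), Condition~(ii) served only to provide a
dense $U$-invariant subspace of $D(A)$ on which $E'(u) Au = 0$.
Under the assumptions of Theorem~\ref{tcore} one can take $D(A)$ itself.

\begin{proof}[{\bf Proof of Theorem~\ref{tcore}}]
Let $u \in D(A)$. Choose $u_n \in \cd$ with $u_n \to u$ and $A u_n \to Au$ in
$L_2$.
By Proposition~\ref{pkey} one has $E'(u_n) A u_n = 0$.
With $\varphi$ and $c$ as in the proof of Lemma~\ref{ldiff}, it follows that
\begin{align*}
|E'(u) Au|
& = \Big| \int_X \big( \varphi'(u) - \varphi'(u_n) \big) Au \, d\mu
      + \int_X \varphi'(u_n) (Au - A u_n) \, d\mu \Big| \\
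& \leq c \, \|u - u_n\|_2 \, \|Au\|_2 + c \, \|Au - A u_n\|_2 .
\end{align*}
Letting $n \to \infty$ gives $E'(u) Au = 0$.
As $D(A)$ is dense and invariant under $U$, the proof of
(ii)$\Rightarrow$(i) applies with $D(A)$ in place of $D(A) \cap L_\infty$.
\end{proof}

\end{document}
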